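\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\tv}{\mathbf{v}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\iii}{\mathbf{i}}
\newcommand{\jjj}{\mathbf{j}}
\newcommand{\kkk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\la}{\langle}
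\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\diml}{dim_L}
\DeclareMathOperator{\dimaff}{dim_{aff}}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}

\begin{document}

\title[Self-affine sets with fixed translations]{A short proof of the dimension formula for self-affine sets with fixed translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  B\'ar\'any, K\"aenm\"aki, and Koivusalo determined the dimension of self-affine sets and measures for given translation vectors and almost every tuple of matrices in an explicit open set. Their proof goes through the Ledrappier--Young formula. We give a short elementary proof, the same in every dimension, in which transversality comes from conjugating the matrices by rank-one perturbations of the identity. The proof works on a larger open set, needs no dominated splitting, and treats all ergodic measures at once.
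\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, let $\Av=(A_1,\dots,A_N)\in GL_d(\R)^N$ consist of contractions, and let $\tv=(v_1,\dots,v_N)\in(\R^d)^N$. The maps $f_i(x)=A_ix+v_i$ form an \emph{affine iterated function system}. By Hutchinson \cite{Hut}, exactly one non-empty compact set $E=E_{\Av,\tv}$ satisfies
\[
  E=f_1(E)\cup\dots\cup f_N(E),
\]
and it is called the \emph{self-affine set} of the system.

The expected dimension of $E$ is the affinity dimension of $\Av$. Falconer \cite{Fal88} and Solomyak \cite{Sol} showed that this value is attained for almost every $\tv$ when the matrices have norm less than $1/2$. Jordan, Pollicott, and Simon \cite{JPS} obtained the corresponding formula for ergodic measures, with the Lyapunov dimension in place of the affinity dimension. B\'ar\'any, K\"aenm\"aki, and Koivusalo \cite[Theorems A and B]{BKK} exchanged the roles of the parameters: they fixed $\tv$ and proved dimension formulas for almost every $\Av$ in an explicit open set. The purpose of this article is to give a simple proof of their theorems.

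Let us describe where the simplification comes from. Up to a linear change of coordinates, replacing each $A_i$ by $G^{-1}A_iG$ is the same as replacing each $v_i$ by $Gv_i$. Since conjugation preserves the Lebesgue measure, a random tuple of matrices thus carries with it a random perturbation of the translations. This observation is from \cite{BKK}, where the main theorems are proved with orthogonal $G$. An orthogonal matrix moves $v_i-v_j$ along a sphere, so one of the $d$ directions is missing. Accordingly, transversality is established there for projections onto proper subspaces, by separate arguments for $d=2$ and $d\ge3$. The dimension is then recovered from the projections by the Ledrappier--Young formula of \cite{BK}. This in turn calls for Furstenberg measures, simplicity of the Lyapunov spectrum, and dominated subsystems.

We take instead $G=I+xe^T$, where $e$ is the direction of $v_i-v_j$ and $x\in\R^d$ is small. The difference between a point of the $i$th piece and a point of the $j$th piece becomes an affine function of $x$ whose linear part is close to $|v_i-v_j|I$. It therefore moves in all $d$ directions. This gives transversality in $\R^d$ itself, and the usual energy method finishes the proof. General invertible matrices $G$ do appear in \cite[\S2]{BKK}, but only for linearly independent $v_1,\dots,v_N$, where $(Gv_1,\dots,Gv_N)$ fills an open set and \cite{JPS} applies. The point here is that $d$ parameters are enough however large $N$ is.

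Much deeper results are now available under the strong open set condition. The dimension formulas for self-affine sets and self-affine measures were proved under irreducibility assumptions by B\'ar\'any, Hochman, and Rapaport \cite{BHR} for $d=2$ and by Rapaport \cite{Rap} for $d=3$, and recently by Li, Pan, and Zhang \cite{LPZ} for all $d$ and Zariski dense linear parts. These results cover the statements of \cite{BKK} on sets and Bernoulli measures, and they apply to explicit systems. Their proofs combine Ledrappier--Young theory, developed in full generality by Feng \cite{Feng}, with entropy increase theorems. We use none of this, and no result of \cite{BKK}.

Apart from the choice of $G$, our ingredients are known. The volume estimate and the covering arguments follow \cite{Fal88,JPS}. To treat all ergodic measures together, we compare them with a mixture of Markov measures, as in universal coding \cite[Chapter 13]{CT}. Approximation by a countable family of measures was used to make transversality arguments simultaneous by B\'ar\'any, Simon, and \'Spiewak \cite{BSS}. For self-affine systems with typical translations, the simultaneous dimension formula is due to B\'ar\'any and Mohammadpour \cite{BM}.

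The results are stated in \S\ref{sec:setup}. We prove the transversality estimate in \S\ref{sec:trans} and deduce the lower bound for the dimension in \S\ref{sec:lower}. In \S\ref{sec:proofs} we reprove the classical upper bounds and conclude.

\section{Preliminaries and statements of main results}\label{sec:setup}

Write $\Sigma=\{1,\dots,N\}^{\N}$, $\Sigma_n=\{1,\dots,N\}^n$, and $\Sigma_*=\bigcup_{n\ge0}\Sigma_n$, and let $\sigma$ be the left shift. We use $\iii|_n$ for the prefix of $\iii=i_1i_2\cdots$ of length $n$, $\iii\wedge\jjj$ for the longest common prefix of two words, and $[\iii]$ for the cylinder of a finite word. For $\iii\in\Sigma_n$ put $A_\iii=A_{i_1}\cdots A_{i_n}$, the empty product being $I$. Let $\|\Av\|=\max_i\|A_i\|$ and $\|\tv\|=\max_i|v_i|$. For a word of length $|\iii|\le\infty$, set
\[
  \pi_{\Av,\tv}(\iii)=\sum_{n=1}^{|\iii|}A_{\iii|_{n-1}}v_{i_n}.
\]
For finite words this makes sense for any matrices. If $\|\Av\|<1$, then it also makes sense on $\Sigma$, and $E_{\Av,\tv}=\pi_{\Av,\tv}(\Sigma)$.

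Let $\alpha_1(A)\ge\dots\ge\alpha_d(A)$ be the singular values of $A\in GL_d(\R)$. For $0\le s\le d$, the \emph{singular value function} is
\[
  \fii^s(A)=\prod_{l=1}^d\alpha_l(A)^{\theta_l(s)},\qquad\text{where}\quad\theta_l(s)=\min\{1,\max\{0,s-l+1\}\}.
\]
Note that $\sum_l\theta_l(s)=s$. Suppose that $\|\Av\|<1$. As $\fii^s$ is submultiplicative, the \emph{pressure}
\[
  P_\Av(s)=\lim_{n\to\infty}\tfrac1n\log\sum_{\iii\in\Sigma_n}\fii^s(A_\iii)
\]
exists. It is continuous and strictly decreasing in $s$, and the \emph{affinity dimension} $\dimaff\Av$ is the largest $s\in[0,d]$ with $P_\Av(s)\ge0$.

Let $\nu$ be an ergodic $\sigma$-invariant probability measure on $\Sigma$, with entropy $h_\nu$. By the theorems of Shannon--McMillan--Breiman and Kingman, there are \emph{Lyapunov exponents} $0<\chi_1\le\dots\le\chi_d$, depending on $\Av$ and $\nu$, such that
\begin{equation}\label{eq:ergodic}
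  -\tfrac1n\log\nu([\iii|_n])\to h_\nu
  \quad\text{and}\quad
  -\tfrac1n\log\fii^s(A_{\iii|_n})\to\Lambda_\nu(s):=\sum_{l=1}^d\theta_l(s)\chi_l
\end{equation}
for $\nu$-almost all $\iii$ and all $s\in[0,d]$. The \emph{Lyapunov dimension} $\diml\nu$ is the largest $s\in[0,d]$ with $\Lambda_\nu(s)\le h_\nu$. Since $\Lambda_\nu$ is strictly increasing, convex, and affine between integers,
\begin{equation}\label{eq:diml}
  \diml\nu=\min\biggl\{d,\ \min_{0\le k\le d-1}\Bigl(k+\frac{h_\nu-\chi_1-\dots-\chi_k}{\chi_{k+1}}\Bigr)\biggr\}.
\end{equation}
We call $\nu$ an \emph{ergodic $s$-equilibrium state} if $h_\nu-\Lambda_\nu(s)=P_\Av(s)$. K\"aenm\"aki \cite[Theorems 2.6 and 4.1]{Kae} proved that one exists for every contractive $\Av$ and every $s\in[0,d]$.

The Hausdorff and upper Minkowski dimensions are denoted by $\dimh$ and $\udimm$, and balls are closed. For a compactly supported finite Borel measure $\mu$ on $\R^d$, the \emph{local dimensions} $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$. If both equal the same constant $\mu$-almost everywhere, then $\mu$ is \emph{exact-dimensional} and the constant is $\dim\mu$. We need three textbook facts; see \cite[Chapter 10]{Fal97} and \cite[Chapters 2 and 8]{Mat}.
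\begin{itemize}
  \item[(F1)] We have $\udimloc(\mu,x)\le d$ for $\mu$-almost all $x$.
  \item[(F2)] We have $\ldimloc(\mu,x)\ge t$ for $\mu$-almost all $x$ if and only if $\mu$ vanishes on all Borel sets of Hausdorff dimension less than $t$.
  \item[(F3)] The conditions in (F2) hold if $\iint|x-y|^{-t}\dd\mu(x)\dd\mu(y)<\infty$.
\end{itemize}

For $c>0$ and a tuple $\tv$ of distinct vectors, consider the open set
\[
  \cA_\tv(c)=\biggl\{\Av\in GL_d(\R)^N:\|\Av\|<1\text{ and }\max_{i\ne j}\frac{\|A_i\|+\|A_j\|}{|v_i-v_j|}\cdot\frac{\|\tv\|}{1-\|\Av\|}<c\biggr\}.
\]
We write $\LL^k$ for the Lebesgue measure on $\R^k$. Both $\mathrm{d}\Av$ and ``almost every $\Av$'' refer to $\LL^{d^2N}$.

\begin{maintheorem}\label{thm:main}
  Let $d\ge1$ and let $v_1,\dots,v_N\in\R^d$ be distinct. Almost every $\Av\in\cA_\tv(1)$ has the following two properties.
  \begin{enumerate}
    \item For every ergodic $\nu$, the image measure $\pi_{\Av,\tv}\nu$ is exact-dimensional and $\dim\pi_{\Av,\tv}\nu=\diml\nu$.
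    \item For $s=\dimaff\Av$ and every ergodic $s$-equilibrium state $\nu$,
    \[
      \dim\pi_{\Av,\tv}\nu=\dimh E_{\Av,\tv}=\udimm E_{\Av,\tv}=\dimaff\Av.
    \]
  \end{enumerate}
\end{maintheorem}

For a probability vector $\pv\in(0,1)^N$, let $\nu_\pv$ be the Bernoulli measure. Its entropy is $h_\pv=-\sum_ip_i\log p_i$, and $\mu_{\Av,\tv,\pv}=\pi_{\Av,\tv}\nu_\pv$ is the \emph{self-affine measure}. The following statement contains \cite[Theorems A and B]{BKK}.

\begin{corollary}\label{cor:bkk}
  Let $v_1,\dots,v_N\in\R^d$ be distinct. Let $c=\sqrt2/2$ if $d=2$, and $c=2/\sqrt3-1$ if $d\ge3$. For almost every $\Av\in\cA_\tv(c)$, property \textup{(2)} above holds and $\dim\mu_{\Av,\tv,\pv}=\diml\nu_\pv$ for all $\pv$. If $d=2$, then the latter value is
  \[
    \min\Bigl\{\frac{h_\pv}{\chi_1},\,1+\frac{h_\pv-\chi_1}{\chi_2}\Bigr\}.
  \]
\end{corollary}

\begin{remark}
  In \cite{BKK}, the exceptional set is allowed to depend on $\pv$, and for $d\ge3$ property (2) is proved only for tuples with dominated splitting. It is also left open there whether $2/\sqrt3-1$ can be raised to $\sqrt2/2$. Theorem \ref{thm:main} shows that both constants can be raised to $1$.
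\end{remark}

Scaling $\tv$ scales $\pi_{\Av,\tv}$ and does not change $\cA_\tv(c)$. We therefore assume from now on that $\|\tv\|=1$, and write $\cA=\cA_\tv(1)$. If $\Av\in\cA$, then $\|\Av\|/(1-\|\Av\|)<\max_{i\ne j}|v_i-v_j|\le2$. Hence, with $\lambda=2/3$,
\begin{equation}\label{eq:tail}
  \|\Av\|<\lambda\quad\text{and}\quad|\pi_{\Av,\tv}(\iii)-\pi_{\Av,\tv}(\iii|_n)|\le3\lambda^n
\end{equation}
for all $\iii\in\Sigma$ and $n\ge0$.

\section{Transversality via conjugation}\label{sec:trans}

The following estimate is the heart of the proof.

\begin{proposition}\label{prop:trans}
  For every compact set $K\subset\cA$ there is $C>0$ such that
  \[
    \int_K\fii^s(A_{\iii\wedge\jjj})\,\mathbf 1\bigl\{|\pi_{\Av,\tv}(\iii)-\pi_{\Av,\tv}(\jjj)|\le r\bigr\}\dd\Av\le Cr^s
  \]
  for all $s\in[0,d]$, all $r>0$, and all distinct finite words $\iii,\jjj$ of the same length.
\end{proposition}

\begin{proof}
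  For $G\in GL_d(\R)$, write $G^{-1}\Av G=(G^{-1}A_iG)_i$ and $G\tv=(Gv_i)_i$. Since $\cA$ is open, there are a compact set $K'\subset\cA$ and $0<\delta\le1/2$ such that $GKG^{-1}\subset K'$ whenever $\|G-I\|\le\delta$. By the definition of $\cA$,
  \[
    \eta=\min_{\Av\in K'}\min_{a\ne b}\Bigl(|v_a-v_b|-\frac{\|A_a\|+\|A_b\|}{1-\|\Av\|}\Bigr)>0.
  \]
  Write $\kkk=\iii\wedge\jjj$, $\iii=\kkk\iii'$, and $\jjj=\kkk\jjj'$. The first letters $a$ of $\iii'$ and $b$ of $\jjj'$ are different. Put $D(\Av,\tv)=\pi_{\Av,\tv}(\iii')-\pi_{\Av,\tv}(\jjj')$, so that the integrand is
  \[
    g(\Av)=\fii^s(A_\kkk)\,\mathbf 1\{|A_\kkk D(\Av,\tv)|\le r\}.
  \]

  Suppose that $\|G-I\|\le\delta$. Then $\|G\|\le3/2$ and $\|G^{-1}\|\le2$, so conjugation by $G$ increases singular values by a factor of at most $3$. Directly from the definition, $D(G^{-1}\Av G,\tv)=G^{-1}D(\Av,G\tv)$. Moreover, the linear map $A\mapsto G^{-1}AG$ on $d\times d$ matrices has determinant $(\det G)^{-d}(\det G)^d=1$. Therefore
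  \begin{equation}\label{eq:conj}
    \int_Kg(\Av)\dd\Av\le\int_{K'}g(G^{-1}\Av G)\dd\Av
    \le3^d\int_{K'}\fii^s(A_\kkk)\,\mathbf 1\{|A_\kkk D(\Av,G\tv)|\le2r\}\dd\Av.
  \end{equation}

  We apply this to $G_x=I+xe^T$, where $e=(v_a-v_b)/|v_a-v_b|$ and $x\in B(0,\delta)$. Fix $\Av\in K'$. Since $G_xv_i=v_i+\la e,v_i\ra x$, we have $D(\Av,G_x\tv)=D(\Av,\tv)+Tx$ with
  \begin{equation}\label{eq:T}
    T=|v_a-v_b|\,I+\sum_{n=2}^{|\iii'|}\bigl(\la e,v_{i'_n}\ra A_{\iii'|_{n-1}}-\la e,v_{j'_n}\ra A_{\jjj'|_{n-1}}\bigr).
  \end{equation}
  The sum has norm at most $(\|A_a\|+\|A_b\|)/(1-\|\Av\|)\le|v_a-v_b|-\eta$. Hence $\eta|x|\le|Tx|\le4|x|$ for all $x\in\R^d$, and in particular $|\det T|\ge\eta^d$.

  Consider the points $y=D(\Av,\tv)+Tx$ with $|x|\le\delta$ and $|A_\kkk y|\le2r$. They form a set of diameter at most $4$ inside an ellipsoid with semiaxes $2r/\alpha_l(A_\kkk)$. This set lies in a box, aligned with the ellipsoid, with side lengths $4\min\{1,r/\alpha_l(A_\kkk)\}$. As $\min\{1,z\}\le z^{\theta}$ for $z>0$ and $0\le\theta\le1$, we obtain
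  \[
    \LL^d\bigl(\{x\in B(0,\delta):|A_\kkk D(\Av,G_x\tv)|\le2r\}\bigr)
    \le\Bigl(\frac4\eta\Bigr)^d\prod_{l=1}^d\Bigl(\frac{r}{\alpha_l(A_\kkk)}\Bigr)^{\theta_l(s)}
    =\Bigl(\frac4\eta\Bigr)^d\frac{r^s}{\fii^s(A_\kkk)}.
  \]
  Integrating \eqref{eq:conj} with $G=G_x$ over $x\in B(0,\delta)$ and using Fubini's theorem now gives
  \[
    \LL^d(B(0,\delta))\int_Kg(\Av)\dd\Av\le(12/\eta)^d\,\LL^{d^2N}(K')\,r^s.\qedhere
  \]
\end{proof}

\section{Dimension via a reference measure}\label{sec:lower}

An equilibrium state changes with $\Av$, so we cannot fix it before integrating over the matrices. We integrate with a single reference measure instead, which is comparable to every ergodic measure on an exponential scale.

\begin{lemma}\label{lem:universal}
  There is a probability measure $m$ on $\Sigma$, positive on all cylinders, such that for every ergodic $\nu$ we have $-\frac1n\log m([\iii|_n])\to h_\nu$ for $\nu$-almost all $\iii$.
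\end{lemma}

\begin{proof}
  Let $\ell\ge1$, and let $q$ be a function on $\Sigma_{\ell+1}$ with positive rational values such that $\sum_{a=1}^Nq(\kkk a)=1$ for all $\kkk\in\Sigma_\ell$. It defines a Markov measure by
  \[
    m_q([\iii|_n])=N^{-\ell}\prod_{k=0}^{n-\ell-1}q\bigl((\sigma^k\iii)|_{\ell+1}\bigr),\qquad n\ge\ell.
  \]
  There are countably many pairs $(\ell,q)$. Let $m$ be a convex combination of all the measures $m_q$ with positive coefficients.

  Let $\nu$ be ergodic. By Birkhoff's theorem, for $\nu$-almost all $\iii$ and all $(\ell,q)$,
  \[
    \limsup_{n\to\infty}-\tfrac1n\log m([\iii|_n])\le\lim_{n\to\infty}-\tfrac1n\log m_q([\iii|_n])=-\sum_{\jjj\in\Sigma_{\ell+1}}\nu([\jjj])\log q(\jjj).
  \]
  Let $q(\kkk a)$ tend to $\nu([\kkk a])/\nu([\kkk])$ whenever $\nu([\kkk])>0$. The right-hand side then tends to $H_{\ell+1}-H_\ell$, where $H_\ell=-\sum_{\kkk\in\Sigma_\ell}\nu([\kkk])\log\nu([\kkk])$. Since $H_\ell/\ell\to h_\nu$, the upper limit is at most $h_\nu$. In the other direction, the set of $\iii$ with $m([\iii|_n])>n^2\nu([\iii|_n])$ has $\nu$-measure at most $n^{-2}$. By the Borel--Cantelli lemma and \eqref{eq:ergodic}, the lower limit is at least $h_\nu$ almost everywhere.
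\end{proof}

\begin{proposition}\label{prop:lower}
  For almost every $\Av\in\cA$ and every ergodic $\nu$, the measure $\mu=\pi_{\Av,\tv}\nu$ satisfies $\ldimloc(\mu,x)\ge\diml\nu$ for $\mu$-almost all $x$.
\end{proposition}

\begin{proof}
  We first choose the set of matrices. With $m$ from Lemma \ref{lem:universal}, define
  \[
    F_{n,s}(\Av)=\sum_{\iii,\jjj\in\Sigma_n}\frac{m([\iii])m([\jjj])}{m([\iii\wedge\jjj])}\,\fii^s(A_{\iii\wedge\jjj})\,\mathbf 1\bigl\{|\pi_{\Av,\tv}(\iii)-\pi_{\Av,\tv}(\jjj)|\le7\lambda^n\bigr\}.
  \]
  Grouping the pairs by their common prefix, we see that
  \[
    \sum_{\iii,\jjj\in\Sigma_n}\frac{m([\iii])m([\jjj])}{m([\iii\wedge\jjj])}\le\sum_{\ell=0}^n\sum_{\kkk\in\Sigma_\ell}\frac{m([\kkk])^2}{m([\kkk])}=n+1.
  \]
  Let $K\subset\cA$ be compact. We use Proposition \ref{prop:trans} for $\iii\ne\jjj$, and the bound $\fii^s(A_\iii)\le\lambda^{sn}$ for $\iii=\jjj$, to get
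  \[
    \int_KF_{n,s}(\Av)\dd\Av\le C_K(n+1)\lambda^{sn}.
  \]
  Thus $\sum_{n\ge1}n^{-3}\lambda^{-sn}F_{n,s}$ is integrable on $K$. As $\cA$ is a countable union of compact sets, almost every $\Av\in\cA$ satisfies
  \begin{equation}\label{eq:good}
    F_{n,s}(\Av)=O(n^3\lambda^{sn})\quad\text{as $n\to\infty$, for each rational }s\in[0,d].
  \end{equation}

  Fix such an $\Av$, and let $\nu$ be any ergodic measure. We may assume that $\diml\nu>0$. Take $0<t<s<\diml\nu$ with $s$ rational, and $\eps>0$ with $e^{2\eps}\lambda^{s-t}<1$. For $M\in\N$, let $X_M$ be the set of $\iii\in\Sigma$ such that
  \[
    \nu([\iii|_n])\le Me^{\eps n}m([\iii|_n])\quad\text{and}\quad m([\iii|_n])\le M\fii^s(A_{\iii|_n})
  \]
  for all $n\ge0$. Since $\Lambda_\nu(s)<h_\nu$, Lemma \ref{lem:universal} and \eqref{eq:ergodic} show that $\nu(\bigcup_MX_M)=1$. If the cylinders of $\iii,\jjj\in\Sigma_n$ both meet $X_M$, then
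  \[
    \nu([\iii])\nu([\jjj])\le M^3e^{2\eps n}\,\frac{m([\iii])m([\jjj])}{m([\iii\wedge\jjj])}\,\fii^s(A_{\iii\wedge\jjj}).
  \]
  If the images of these cylinders contain points within distance $\lambda^n$ of each other, then \eqref{eq:tail} gives $|\pi_{\Av,\tv}(\iii)-\pi_{\Av,\tv}(\jjj)|\le7\lambda^n$. Hence $\mu_M=\pi_{\Av,\tv}(\nu|_{X_M})$ satisfies
  \[
    (\mu_M\times\mu_M)\bigl(\{(x,y):|x-y|\le\lambda^n\}\bigr)\le M^3e^{2\eps n}F_{n,s}(\Av).
  \]
  By \eqref{eq:good} and the choice of $\eps$, it follows that
  \[
    \iint\frac{\mathrm{d}\mu_M(x)\dd\mu_M(y)}{|x-y|^t}\le\lambda^{-t}+M^3\sum_{n=1}^\infty\lambda^{-t(n+1)}e^{2\eps n}F_{n,s}(\Av)<\infty.
  \]
  By (F3), each $\mu_M$ vanishes on Borel sets of dimension less than $t$, and therefore so does $\mu$. Apply (F2) and let $t$ increase to $\diml\nu$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The matching upper bounds hold for all parameters and are well known; see \cite{Fal88,JPS,Ros}. We include the proof for completeness.

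\begin{lemma}\label{lem:upper}
  Let $\|\Av\|<1$. Then $\udimm E_{\Av,\tv}\le\dimaff\Av$. If $\nu$ is ergodic and $\mu=\pi_{\Av,\tv}\nu$, then $\udimloc(\mu,x)\le\diml\nu$ for $\mu$-almost all $x$.
\end{lemma}

\begin{proof}
  Write $\pi=\pi_{\Av,\tv}$. Let $0<s\le d$, and put $\rho_\kkk=\alpha_{\lceil s\rceil}(A_\kkk)$ for $\kkk\in\Sigma_*$. The set $\pi([\kkk])$ is a translate of $A_\kkk E$, so it lies in a box with sides comparable to the singular values of $A_\kkk$. It is therefore covered by at most
  \begin{equation}\label{eq:cover}
    C\prod_{l<\lceil s\rceil}\frac{\alpha_l(A_\kkk)}{\rho_\kkk}=C\fii^s(A_\kkk)\rho_\kkk^{-s}
  \end{equation}
  cubes of diameter $\rho_\kkk$, where $C$ does not depend on $\kkk$. For $\iii\in\Sigma$ and $0<r<1$, let $\iii(r)$ be the shortest prefix of $\iii$ with $\rho_{\iii(r)}\le r$. Then $\rho_{\iii(r)}>cr$, where $c=\min_i\alpha_d(A_i)$, and the length of $\iii(r)$ tends to infinity as $r\downarrow0$.

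  For the first claim we may assume that $\dimaff\Av<d$. Let $\dimaff\Av<s\le d$, so that $S=\sum_{\kkk\in\Sigma_*}\fii^s(A_\kkk)$ is finite. Applying \eqref{eq:cover} to the words $\iii(r)$, we cover $E$ by at most $CS(cr)^{-s}$ sets of diameter at most $r$. Hence $\udimm E\le s$.

  For the second claim we may assume, by (F1), that $\diml\nu<d$. Let $\diml\nu<s\le d$, and put
  \[
    Y_\kkk=\{\iii\in[\kkk]:\mu(B(\pi(\iii),\rho_\kkk))\le\rho_\kkk^s\}.
  \]
  A cube of diameter $\rho_\kkk$ that meets $\pi(Y_\kkk)$ has $\mu$-measure at most $\rho_\kkk^s$. Thus $\nu(Y_\kkk)\le C\fii^s(A_\kkk)$ by \eqref{eq:cover}. Consequently, the union of the sets $Y_\kkk$ over those $\kkk\in\Sigma_n$ that satisfy
  \begin{equation}\label{eq:small}
    \fii^s(A_\kkk)\le n^{-2}\nu([\kkk])
  \end{equation}
  has $\nu$-measure at most $Cn^{-2}$. Since $\Lambda_\nu(s)>h_\nu$, by \eqref{eq:ergodic} all long prefixes of a $\nu$-typical $\iii$ satisfy \eqref{eq:small}. The Borel--Cantelli lemma then shows that $\iii\notin Y_{\iii|_n}$ for all large $n$. So, for all small $r$,
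  \[
    \mu(B(\pi(\iii),r))\ge\mu(B(\pi(\iii),\rho_{\iii(r)}))>\rho_{\iii(r)}^s>(cr)^s.
  \]
  This gives $\udimloc(\mu,\pi(\iii))\le s$, and it remains to let $s$ decrease to $\diml\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\Av$ be as in Proposition \ref{prop:lower}. Together with Lemma \ref{lem:upper}, that proposition gives (1). Let $s=\dimaff\Av$ and let $\nu$ be an ergodic $s$-equilibrium state; recall that at least one exists. Then $h_\nu-\Lambda_\nu(s)=P_\Av(s)\ge0$, that is, $\diml\nu\ge s$. By (1), (F2), and Lemma \ref{lem:upper},
  \[
    s\le\diml\nu=\dim\pi_{\Av,\tv}\nu\le\dimh E_{\Av,\tv}\le\udimm E_{\Av,\tv}\le s,
  \]
  which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bkk}]
  Both constants are less than $1$, so Theorem \ref{thm:main} applies. It remains to check the form of the planar formula. Let $\Av\in\cA$ and $R=1/(1-\|\Av\|)$. The sets $f_i(B(0,R))\subset B(v_i,\|A_i\|R)$ are pairwise disjoint subsets of $B(0,R)$, so $\sum_i|\det A_i|\le1$. For $d=2$, Jensen's inequality yields
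  \[
    h_\pv-\chi_1-\chi_2=\sum_{i=1}^Np_i\log\frac{|\det A_i|}{p_i}\le\log\sum_{i=1}^N|\det A_i|\le0.
  \]
  Hence $1+(h_\pv-\chi_1)/\chi_2\le2$, and the term $d$ in \eqref{eq:diml} can be dropped.
\end{proof}

The bound $\sum_i|\det A_i|\le1$ also says that $P_\Av(d)\le0$. Thus $P_\Av(s)=0$ for $\Av\in\cA$ and $s=\dimaff\Av$, and our equilibrium states are exactly the ergodic measures with $h_\nu=\Lambda_\nu(s)$, as in \cite{BKK}.

\section{Further discussion and questions}

Beyond \eqref{eq:tail}, the proof of Theorem \ref{thm:main} uses the definition of $\cA$ only to make the matrix $T$ in \eqref{eq:T} uniformly invertible, and other choices of $e$ may do better. For example, if $v_1,\dots,v_N$ are linearly independent, one can choose $e$ with $\la e,v_a\ra=1$, $\la e,v_b\ra=-1$, and $\la e,v_i\ra=0$ for all other $i$. Then $\|T-2I\|\le2\|\Av\|/(1-\|\Av\|)$, and the same proof, with different constants, works for almost every $\Av$ with $\|\Av\|<1/2$. This is the range obtained for such translations in \cite[\S2]{BKK}. For general translations we do not know the answer to the following.

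\begin{question}
  Let $d\ge2$ and let $v_1,\dots,v_N\in\R^d$ be distinct. Do the conclusions of Theorem \ref{thm:main} hold for almost every $\Av$ with $\|\Av\|<1/2$?
\end{question}

\end{document}
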